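# Moduli of continuity for multifractional Brownian local time from the product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local and uniform moduli of continuity that Boufoussi, Dozzi and Guerbaz obtained for the local time of multifractional Brownian motion. It uses a bound on a one-dimensional Gaussian density, one application of the product rule, and the Borel–Cantelli lemma. The hypotheses are weaker than in the original and the constants are explicit. The same device constructs the jointly continuous local time, so no result on local times is imported. We also give short proofs of their Chung law and their local self-similarity theorem.

## 1. The theorem and its known proofs

Let $W$ be a two-sided Brownian motion. Let $\mathcal F_s$ be the completed $\sigma$-field generated by its increments before time $s$, and write $E_s=E[\,\cdot\mid\mathcal F_s]$. For a Borel function $H:[0,\infty)\to[\mu,\nu]\subset(0,1)$, multifractional Brownian motion is $B(t)=B^{H(t)}(t)$, where

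$$
B^h(t)=\frac1{\Gamma(h+\frac12)}\int_{-\infty}^t\Big[(t-u)^{h-1/2}-(-u)_+^{h-1/2}\Big]\,W(du).
$$

We take the version of $B^h(t)$ that is continuous in $(t,h)$. It exists by Kolmogorov's criterion and the elementary estimate (8) below. Thus $B$ is progressively measurable.

Let $L(t,x)$ be the jointly continuous local time of $B$, which we construct in Section 3. For $I=[a,b]$ put $L(I,x)=L(b,x)-L(a,x)$, so that

$$
\int_I\psi(B(r))\,dr=\int_{\mathbb R}\psi(x)L(I,x)\,dx .
$$

**Theorem 1.**

**(a)** Fix $t\ge0$, put $h=H(t)$, and suppose that $H(t+\delta)-h=o(1/\log(1/\delta))$ as $\delta\downarrow0$. For every $\mathcal F_t$-measurable real random variable $\xi$,

$$
\limsup_{\delta\downarrow0}\frac{L(t+\delta,\xi)-L(t,\xi)}{\delta^{1-h}(\log\log(1/\delta))^{h}}\le 8\,\Gamma(1-h)\qquad\text{a.s.}
$$

**(b)** Let $H$ be arbitrary and $\alpha=\sup_{[0,1]}H$. For every $x\in\mathbb R$,

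$$
\limsup_{\delta\downarrow0}\ \sup_{0\le t\le1-\delta}\frac{L(t+\delta,x)-L(t,x)}{\delta^{1-\alpha}(\log(1/\delta))^{\alpha}}\le16\,\Gamma(1-\alpha)\qquad\text{a.s.}
$$

The main theorem of Boufoussi, Dozzi and Guerbaz [1, Theorem 3.2] consists of the cases $\xi=B(t)$ and $\xi=x$ of (a). It has unspecified constants and the stronger hypothesis

$$
(\mathcal H_\beta):\qquad H\text{ is }\beta\text{-Hölder continuous and }\sup H<\beta .
$$

Part (b) is its uniform companion [1, Theorem 3.4].

### Previous proofs

The proof in [1] follows the method of Berman [3] and Kôno [4]. It imports joint continuity from [2] and then proceeds in four steps before applying Borel–Cantelli:

1. Write the $m$-th moment of $L$ as a Fourier integral.
2. Bound an $m\times m$ covariance determinant by local nondeterminism.
3. Evaluate a Dirichlet integral over the $m$-simplex.
4. Convert the growth in $m$ into a tail bound by Stirling's formula.

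Estimates for moments of all orders also underlie Xiao's results [5] and the later work [6, 7, 8]. These papers treat random fields, non-Gaussian processes or the maximum over $x$, which we do not consider.

The shortest alternative I know is to combine a conditional density bound with the Khasminskii–Portenko lemma [9, 10]. Lê [11, §§2–3] gives a general non-Markovian form. This route avoids Fourier analysis. It bounds all conditional moments on a short interval, sums the exponential series, partitions the given interval, and iterates over the partition. It yields inequality (3) below up to constants.

### What is new

The contribution is the proof. The four steps above, or alternatively the moment induction, series and partition, are replaced by the single identity (4). The proof of the tail bound has no induction, iteration or stopping time, and its only input is a conditional first moment.

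The idea of multiplying by a correcting factor comes from the perturbed test function method (see Kushner [12]). The use of a discounted potential is familiar from the theory of Kato classes. The variance calculation (1) is standard and also appears in [1].

## 2. Proof of Theorem 1

For $0\le s<r$, split the integral defining $B(r)$ at time $s$. This writes $B(r)$ as an $\mathcal F_s$-measurable variable plus a centred Gaussian variable, independent of $\mathcal F_s$, of variance

$$
\sigma^2=\frac{(r-s)^{2H(r)}}{2H(r)\,\Gamma(H(r)+\frac12)^2}\ \ge\ \frac{(r-s)^{2H(r)}}{2\pi}. \tag{1}
$$

Here we used $\Gamma\le\sqrt\pi$ on $[\frac12,\frac32]$. Hence **given $\mathcal F_s$, the density of $B(r)$ is at most $(r-s)^{-H(r)}$.**

Throughout, $\varphi(z)=(1-|z|)_+$ and $\varphi_\varepsilon(z)=\varepsilon^{-1}\varphi(z/\varepsilon)$.

**Lemma 2.** Let $I=[a,b]\subset[0,\infty)$ have length $\delta\in(0,1]$. Suppose that $H\le\alpha<1$ on $I$ and that $\xi$ is $\mathcal F_a$-measurable. Then for every $u>0$,

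$$
P\Big(L(I,\xi)>4\,\Gamma(1-\alpha)\,\delta^{1-\alpha}u^\alpha\Big)\le2e^{-u}. \tag{2}
$$

*Proof.* Put $\lambda=u/\delta$ and $\theta=\lambda^{1-\alpha}/(2\Gamma(1-\alpha))$. We claim that for every $\varepsilon>0$,

$$
E\exp\Big(\theta\int_I\varphi_\varepsilon(B(r)-\xi)\,dr\Big)\le2e^{u}. \tag{3}
$$

For $s\in I$ define the bounded processes

$$
g_s=\theta\varphi_\varepsilon(B(s)-\xi),\qquad
Z_s=\exp\int_a^s(g_r-\lambda)\,dr,\qquad
G_s=2\int_s^be^{-\lambda(r-s)}g_r\,dr .
$$

The density bound gives $E_sg_r\le\theta(r-s)^{-\alpha}$, so

$$
E_sG_s\le2\theta\int_0^\infty e^{-\lambda v}v^{-\alpha}\,dv=1 .
$$

The paths of $Z$ and $G$ are Lipschitz, with $Z'=(g-\lambda)Z$ and $G'=\lambda G-2g$ almost everywhere. By the product rule,

$$
\big(Z(1+G)\big)'=Zg\,(G-1)-\lambda Z. \tag{4}
$$

Since $Z_sg_s$ is nonnegative and $\mathcal F_s$-measurable, the right side has nonpositive expectation at each $s$. Integrating over $I$, with $Z_a=1$ and $G_b=0$, gives $EZ_b\le1+EG_a\le2$. This is (3).

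As $\varepsilon\to0$, the integral in (3) tends to $L(I,\xi)$, because $L(I,\cdot)$ is continuous. Fatou's lemma and Markov's inequality give $P(\theta L(I,\xi)>2u)\le2e^{-u}$, which is (2). ∎

*Proof of (a).* Apply (2) to $I_n=[t,t+2^{-n}]$, with $u=2\log n$ and $\alpha_n=\sup_{I_n}H$. The probabilities are at most $2n^{-2}$. By hypothesis $\alpha_n-h=o(1/n)$, so $(2^{n+1}\log n)^{\alpha_n-h}\to1$. By Borel–Cantelli, almost surely

$$
L(I_n,\xi)\le(4+o(1))\,\Gamma(1-h)\,2^{-n(1-h)}(2\log n)^h .
$$

If $2^{-n-1}<\delta\le2^{-n}$, then $[t,t+\delta]\subset I_n$, $2^{-n}<2\delta$, and $\log n\sim\log\log(1/\delta)$. The claim follows. ∎

*Proof of (b).* Apply (2) with $u=n$ to the $2^n$ dyadic intervals $I\subset[0,1]$ of length $2^{-n}$. Since $\sum_n2^ne^{-n}<\infty$, almost surely for large $n$ they all satisfy

$$
L(I,x)\le4\,\Gamma(1-\alpha)\,2^{-n(1-\alpha)}n^\alpha .
$$

A subinterval of $[0,1]$ of length $\delta\in(2^{-n-1},2^{-n}]$ is covered by two of them. Since $2^{-n}<2\delta$ and $n\le2\log(1/\delta)$, the claim follows. ∎

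This completes the proof of the main theorem from the starting point used in [1], namely the existence of $L$.

## 3. Construction of the local time

We now prove that starting point too, by the same device. For fractional Brownian motion, a short construction by stochastic sewing is given in [13].

We use Kolmogorov's criterion in the following form. Suppose that $\|X(z)-X(z')\|_p\le K|z-z'|^\kappa$ on a bounded box in $\mathbb R^k$, where $p\ge1$ and $\kappa p>k$. Then $X$ has a uniformly continuous version, whose oscillation has $L^p$ norm at most $CK$. The constant $C$ depends only on the box, $\kappa$ and $p$.

**Proposition 3.** For every Borel $H:[0,\infty)\to[\mu,\nu]$, the process $B$ has a jointly continuous local time.

*Proof.* It suffices to work on an interval $[a,a+1]$. For $0<\varepsilon\le1$ put

$$
\Lambda(t,x,\varepsilon)=\int_a^t\varphi_\varepsilon(B(r)-x)\,dr .
$$

The proof of (3) did not use local times. Taking $u=1$ and $\alpha=\nu$ there gives, for every $p\ge1$,

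$$
\|\Lambda(t,x,\varepsilon)-\Lambda(s,x,\varepsilon)\|_p\le C_p|t-s|^{1-\nu}. \tag{5}
$$

Now fix $t$, and let

$$
f_r=\varphi_\varepsilon(B(r)-x)-\varphi_{\varepsilon'}(B(r)-y),\qquad d=|x-y|+|\varepsilon-\varepsilon'|>0 .
$$

Choose $\gamma\in(0,1]$ with $\nu(1+\gamma)<1$. The conditional density $q$ of $B(r)$ given $\mathcal F_s$ satisfies $q\le\sigma^{-1}$ and $|q'|\le\sigma^{-2}$. Therefore

$$
|E_sf_r|=\Big|\int\varphi(z)\big[q(x+\varepsilon z)-q(y+\varepsilon'z)\big]dz\Big|
\le\min(\sigma^{-1},d\sigma^{-2})\le d^\gamma\sigma^{-1-\gamma}.
$$

By (1), $|E_s\int_s^tf_r\,dr|\le\eta^2$ for all $s\in[a,t]$, where $\eta=Cd^{\gamma/2}$.

Suppose that $\eta\le\frac12$. For either sign, put

$$
g=\pm f/\eta,\qquad Z_s=\exp\int_a^s(g_r-2\eta|g_r|)\,dr,\qquad G_s=\int_s^tg_r\,dr .
$$

The product rule gives

$$
\big(Z(1+G)\big)'=Z\big[(g-2\eta|g|)\,G-2\eta|g|\big].
$$

This has nonpositive expectation, because $|E_sG_s|\le\eta$ and $\big|g-2\eta|g|\big|\le2|g|$. Thus $EZ_t\le1+\eta\le2$. Adding the bounds for the two signs yields

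$$
Ee^V\le4,\qquad\text{where }V=\eta^{-1}\Big|\int_a^tf\Big|-2\int_a^t|f| .
$$

So each moment of $V_+$ is bounded by a constant. By (5), the same holds for $\int_a^t|f|\le\Lambda(t,x,\varepsilon)+\Lambda(t,y,\varepsilon')$. Since $|\int_a^tf|\le\eta\,(V_++2\int_a^t|f|)$, we obtain

$$
\|\Lambda(t,x,\varepsilon)-\Lambda(t,y,\varepsilon')\|_p\le C_p\,d^{\gamma/2}. \tag{6}
$$

If $\eta>\frac12$, then (6) follows directly from (5).

The field $\Lambda$ has continuous paths. By (5), (6) and Kolmogorov's criterion with $p$ large, it is almost surely uniformly continuous on $[a,a+1]\times[-R,R]\times(0,1]$ for every $R$. It therefore has a locally uniform, continuous limit $\Lambda(t,x,0)$ as $\varepsilon\to0$. For continuous $\psi$ with compact support, let $\varepsilon\to0$ in

$$
\int\psi(x)\Lambda(t,x,\varepsilon)\,dx=\int_a^t(\psi*\varphi_\varepsilon)(B(r))\,dr .
$$

This shows that $\Lambda(t,\cdot,0)$ is the occupation density of $B$ on $[a,t]$. ∎

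## 4. Chung's law and local self-similarity

Two further principal results of [1] are its Theorems 4.1 and 5.1. They are stated both for the process above and for the harmonizable process, in which $B^h$ is replaced by the real Gaussian field

$$
B^h(t)=\int_{\mathbb R}(e^{it\zeta}-1)\,|\zeta|^{-h-1/2}\,\widehat W(d\zeta).
$$

The proofs below cover both. In each case $B^h$ is a fractional Brownian motion of index $h$, and the two have the same law up to a constant factor.

We first record two elementary estimates. For $s<r$ put

$$
N_{s,r}(h)=\frac{B^h(r)-B^h(s)}{(r-s)^h}.
$$

A change of variables in the kernel shows that the process $h\mapsto N_{s,r}(h)$ has the law of $h\mapsto B^h(1)$. Differentiating the kernel of $B^h(1)$ in $h$ introduces only bounded or logarithmic factors, so the derivative is bounded in $L^2$ for $h\in[\mu,\nu]$. Hence

$$
\|N_{s,r}(h)-N_{s,r}(h')\|_2\le C|h-h'|. \tag{7}
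$$

Also $B^h(r)=r^hN_{0,r}(h)$, and $r^h|\log r|$ is bounded for $0<r\le T$ and $h\in[\mu,\nu]$. It follows that

$$
\|B^h(r)-B^{h'}(s)\|_2\le C_T\big(|r-s|^\mu+|h-h'|\big)\qquad(r,s\le T). \tag{8}
$$

From now on assume $(\mathcal H_\beta)$ and take $\nu=\sup H<\beta$. Fix $t_0\ge0$ and put $h=H(t_0)$.

### Chung's law

Monrad and Rootzén [14, Theorem 3.3] proved that for a constant $C_h\in(0,\infty)$,

$$
\liminf_{\delta\downarrow0}\frac{\sup_{0\le s\le\delta}|B^h(s)|}{(\delta/\log\log(1/\delta))^h}=C_h\qquad\text{a.s.}
$$

The next theorem transfers this law to $B$. As in [1], the fractional case is an input.

**Theorem 4** ([1, Theorem 4.1]). Almost surely,

$$
\liminf_{\delta\downarrow0}\frac{\sup_{t_0\le s\le t_0+\delta}|B(s)-B(t_0)|}{(\delta/\log\log(1/\delta))^h}=C_h .
$$

*Proof.* Let $D=B-B^h$, so that $D(t_0)=0$, and choose $h<b'<b<\beta$. By (8), for $\rho,u,v\in[0,1]$,

$$
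\|D(t_0+\rho u)-D(t_0+\rho v)\|_2\le C\min(\rho^\beta,|u-v|^\mu)\le C\rho^b|u-v|^{\mu(1-b/\beta)} .
$$

Since $D$ is Gaussian, the same bound holds in every $L^p$, with a constant depending on $p$. Kolmogorov's criterion gives $E\sup_{[t_0,t_0+\rho]}|D|\le C\rho^b$.

Thus $\sum_n2^{nb'}\sup_{[t_0,t_0+2^{-n}]}|D|$ has finite mean, and almost surely $\sup_{[t_0,t_0+\delta]}|D|=O(\delta^{b'})$. This is negligible against the denominator. Since $B^h$ has stationary increments, the theorem follows. ∎

### Local self-similarity of the local time

Put

$$
Y_\rho(t,x)=\rho^{h-1}L\big([t_0,t_0+\rho t],\,B(t_0)+\rho^hx\big).
$$

This definition presupposes a jointly continuous local time. Proposition 3 supplies it for the moving average process. For the harmonizable process we take it as part of the setting, as [1, §2.2] does, and use no estimate on it.

**Theorem 5** ([1, Theorem 5.1]). Let $\ell$ be the local time of $B^h$. For every $x$, the process $Y_\rho(\cdot,x)$ converges in law in $C[0,1]$ to $\ell(\cdot,x)$ as $\rho\downarrow0$.

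The proof uses only second moments. Monotonicity in time replaces the tightness estimate of [1].

*Proof.* Define

$$
X_\rho(u)=\frac{B(t_0+\rho u)-B(t_0)}{\rho^h},\qquad
\widetilde X_\rho(u)=\frac{B^h(t_0+\rho u)-B^h(t_0)}{\rho^h}.
$$

By a change of variables, $Y_\rho$ is the local time of $X_\rho$. The process $\widetilde X_\rho$ has the law of $B^h$, so its local time $\widetilde Y_\rho$ has the law of $\ell$. By (8),

$$
\|X_\rho(u)-\widetilde X_\rho(u)\|_2\le C\rho^{\beta-h}\qquad(0\le u\le1). \tag{9}
$$

*Step 1: two-point densities.* For $t_0\le s<r\le t_0+\rho$, (7) and (8) give

$$
\Big\|\frac{B(r)-B(s)}{(r-s)^{H(s)}}-N_{s,r}(h)\Big\|_2
\le C(r-s)^{\beta-H(s)}+C|H(s)-h|\le C\rho^{\beta-\nu}.
$$

For $t_0<s<r$, the variables $N_{t_0,s}(h)$ and $N_{s,r}(h)$ have a fixed positive variance. By (1) with $H\equiv h$, the conditional variance of the second given the first is bounded below. So their covariance determinant is bounded below. This is a property of the law of $B^h$, so it holds in both representations.

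By the last display, for small $\rho$ the corresponding two normalized increments of $B$ also have covariance determinant bounded below. Moreover, $\rho^{H(s)-h}\to1$ uniformly for $s\in[t_0,t_0+\rho]$. Undoing the normalization, the Gaussian density $p^\rho_{u,v}$ of $(X_\rho(u),X_\rho(v))$ satisfies

$$
p^\rho_{u,v}\le C\,u^{-\nu}(v-u)^{-\nu}\qquad(0<u<v\le1). \tag{10}
$$

The right side is integrable in $(u,v)$.

*Step 2: fixed time.* Fix $t\in[0,1]$ and let $A_{\rho,\varepsilon}=\int_0^t\varphi_\varepsilon(X_\rho(u)-x)\,du$. Then

$$
E[A_{\rho,\varepsilon}A_{\rho,\varepsilon'}]
=\int_{[0,t]^2}\int_{\mathbb R^2}\varphi(z)\varphi(z')\,p^\rho_{u,v}(x+\varepsilon z,x+\varepsilon'z')\,dz\,dz'\,du\,dv .
$$

For distinct $u,v>0$, (9) implies that $p^\rho_{u,v}$ converges locally uniformly to the density of $(B^h(u),B^h(v))$. By (10) and dominated convergence, the expression above has a finite limit as $(\rho,\varepsilon,\varepsilon')\to0$ jointly. Expanding the square gives $\|A_{\rho,\varepsilon}-A_{\rho,\varepsilon'}\|_2\to0$. Letting $\varepsilon'\to0$ first, Fatou's lemma yields

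$$
\|A_{\rho,\varepsilon}-Y_\rho(t,x)\|_2\to0\qquad\text{as }(\rho,\varepsilon)\to0 .
$$

The case $H\equiv h$ gives the same statement for $\widetilde Y_\rho$ and the functional $\widetilde A_{\rho,\varepsilon}$ built from $\widetilde X_\rho$. Since $\varphi_\varepsilon$ is $\varepsilon^{-2}$-Lipschitz, (9) gives

$$
\|A_{\rho,\varepsilon}-\widetilde A_{\rho,\varepsilon}\|_2\le C\varepsilon^{-2}\rho^{\beta-h}.
$$

Taking $\varepsilon=\rho^{(\beta-h)/3}$, we conclude that $\|Y_\rho(t,x)-\widetilde Y_\rho(t,x)\|_2\to0$.

*Step 3: uniformity in time.* Both local times are nondecreasing in $t$. Omitting $x$ from the notation, we have for every $n$

$$
\sup_{t\le1}|Y_\rho(t)-\widetilde Y_\rho(t)|
\le\max_{k\le n}\big|Y_\rho(\tfrac kn)-\widetilde Y_\rho(\tfrac kn)\big|
+\max_{k<n}\big(\widetilde Y_\rho(\tfrac{k+1}n)-\widetilde Y_\rho(\tfrac kn)\big).
$$

By Step 2, the first term tends to $0$ in probability as $\rho\to0$. The law of the second term does not depend on $\rho$, and it tends to $0$ as $n\to\infty$ because $\ell$ is continuous. So the left side tends to $0$ in probability. Since $\widetilde Y_\rho$ has the law of $\ell$, the theorem follows. ∎
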